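\documentclass[11pt,reqno,a4paper]{amsart}

\usepackage{amsthm,amsfonts,amsmath,amssymb}
\usepackage{hyperref}
\usepackage{enumerate}

\newcommand{\bdy}{\partial}
\newcommand{\OM}{\Omega}
\newcommand{\cOM}{\overline{\Omega}}
\newcommand{\disk}{\mathbb{D}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{result}[thm]{Result}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Proper self-maps of balanced domains]{A short proof of Alexander's theorem\\ for balanced domains in $\C^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Janardhanan proved that every proper holomorphic self-map of a smoothly bounded balanced domain of finite type in $\C^n$, $n>1$, with a plurisubharmonic defining function is an automorphism. We give a short, self-contained proof that does not need finite type. A linear relation among pull-backs of the rotation field shows that the map is equivariant. The minimum modulus principle then shows that the degrees of its iterates grow at most polynomially, so the map has degree one.
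\end{abstract}
\maketitle

\section{Introduction}

Our purpose is to give an elementary proof of the following theorem.

\begin{thm}\label{THM:MAIN}
Let $\OM$ be a smoothly bounded balanced domain in $\C^n$, $n>1$, with a smooth defining function that is plurisubharmonic in $\OM$. If $F:\OM\to\OM$ is proper and holomorphic, then $F$ is an automorphism of $\OM$.
\end{thm}

Here \emph{balanced} means that $\zeta\OM\subset\OM$ for all $\zeta\in\C$ with $|\zeta|\leq1$. The case of the ball is Alexander's theorem \cite{Ale}. The same conclusion was obtained by Bedford and Bell \cite{BB} for bounded pseudoconvex domains with real-analytic boundary, and by Berteloot \cite{Ber} for bounded complete Reinhardt domains with $\mathcal C^2$ boundary. In $\C^2$, Coupet, Pan and Sukhov \cite{CPS1,CPS2} treated pseudoconvex balanced and quasi-circular domains of finite type, and Opshtein \cite{Ops} treated a larger class of balanced domains. Quasi-balanced domains in $\C^3$ are studied in \cite{HJ2}. The work closest to ours is the following.

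\begin{result}[{Janardhanan \cite[Theorem~1.1]{Jan}}]\label{RES:JAN}
Theorem~\ref{THM:MAIN} holds under the additional hypothesis that $\OM$ is of finite type in the sense of D'Angelo.
\end{result}

\begin{rmk}
Haridas and Janardhanan \cite[Theorem~1]{HJ1} showed that the Minkowski function $h$ of a smoothly bounded pseudoconvex balanced domain is smooth away from $0$, and that $h-1$ is a plurisubharmonic defining function. Composition with a suitable convex non-decreasing function makes it smooth at $0$ as well. Hence Theorem~\ref{THM:MAIN} applies to \emph{every} smoothly bounded pseudoconvex balanced domain in $\C^n$, $n>1$. As far as we know, this is new. The proof below does not use \cite{HJ1}.
\end{rmk}

The proof of Result~\ref{RES:JAN} in \cite{Jan} has three stages. The branch locus is described using dimension theory and Nicoara's bound \cite{Nic} on the order of vanishing of the Levi determinant. The limit manifold of the iterates is then identified using iteration theory on taut manifolds and the uniqueness of complex geodesics. Finally, a contradiction is drawn from Opshtein's theorem \cite{Ops} on the dimension of this manifold. We need none of these tools. Our starting point is that $F$ carries the rotations of $\OM$ to another circle action.

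\begin{prop}\label{PROP:EQUI}
Let $\OM$ be as in Theorem~\ref{THM:MAIN} and let $F:\OM\to\OM$ be proper and holomorphic. There is a one-parameter group $(\phi_t)_{t\in\R}$ of automorphisms of $\OM$, with $\phi_{2\pi}=\mathrm{id}$, such that
\begin{equation}\label{EQ:EQUI}
F(e^{it}z)=\phi_t(F(z))\qquad(z\in\OM,\ t\in\R).
\end{equation}
\end{prop}

Write $F^k$ for the $k$-th iterate of $F$, and $N_k$ for the order of vanishing of its Jacobian at $0$. The whole argument runs as follows.
\begin{itemize}
\item The pull-backs of the vector field $z\mapsto iz$ by the maps $F^k$ are tangent to $\bdy\OM$ near a strongly pseudoconvex point. They are therefore linearly dependent, and this gives Proposition~\ref{PROP:EQUI}.
\item By equivariance, the components of $F^k$ are homogeneous polynomials in suitable coordinates at $F^k(0)$. B\'ezout's theorem gives $(\deg F)^k\leq(N_k+1)^n$.
\item Near a boundary point farthest from $0$, the lowest homogeneous part of the Jacobian of $F^k$ has modulus between $C^{-k}$ and $C^k$ on $\bdy\OM$. The minimum modulus principle on one tangent disc gives $N_k=O(k)$. Hence $\deg F=1$.
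\end{itemize}

Several ingredients come from earlier work. Tangent holomorphic vector fields at strongly pseudoconvex points were applied to proper self-maps by Berteloot \cite{Ber}, in the Reinhardt case. The transformation rule for the Levi determinant underlies \cite{BB}. Opshtein \cite{Ops} combines Hopf's lemma with the Levi form to bound derivatives of the iterates from below, and Lemma~\ref{LEM:JAC} is a crude estimate of that kind. The rotation invariance of the branch locus, which here follows at once from \eqref{EQ:EQUI}, was proved for domains of finite type in \cite{CPS1,Jan}. What we add is the linear relation among the iterated pull-backs and the two bounds involving $N_k$.

Sections~\ref{SEC:GEOM} and~\ref{SEC:VF} contain standard material, chiefly Bell's extension theorem and the finite dimensionality of the space of tangent holomorphic vector fields. We include their short proofs, so that only textbook facts are assumed. The argument itself occupies Sections~\ref{SEC:EQUI} and~\ref{SEC:PROOF}.

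Throughout, ``smooth'' means $\mathcal C^\infty$, $\OM$ is as in Theorem~\ref{THM:MAIN}, $r$ is its plurisubharmonic defining function, and $J_F:=\det F'$. We use the basic facts about a proper holomorphic map $F:\OM\to\OM$ freely; see \cite[Chapter~15]{Rud} and \cite{Chi}. It is an open, surjective, finite branched covering with $J_F\not\equiv0$. Every fibre has $\deg F$ points counted with multiplicity, degrees multiply under composition, and a map of degree one is an automorphism.

\section{Boundary geometry}\label{SEC:GEOM}

For $z\in\OM$, and hence by continuity for $z\in\cOM$, the function $\zeta\mapsto r(\zeta z)$ is subharmonic and non-positive on the unit disc $\disk$. It is negative at $0$, so the maximum principle gives
\begin{equation}\label{EQ:STAR}
\zeta\,\cOM\subset\OM\qquad(\zeta\in\disk).
\end{equation}
In particular, each ray from $0$ meets $\bdy\OM$ exactly once, so $z\mapsto z/|z|$ is a homeomorphism from $\bdy\OM$ onto the unit sphere.

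The next result is a case of \cite[Theorem~2]{Bel}, and the proof is a version of Bell's.

\begin{result}[Bell]\label{RES:BELL}
Every proper holomorphic map $F:\OM\to\OM$ extends holomorphically to a neighbourhood of $\cOM$.
\end{result}

\begin{proof}
Let $\langle\cdot,\cdot\rangle_B$ and $\|\cdot\|_B$ refer to $L^2(B)$. On each $t\OM$, homogeneous polynomials of different degrees are orthogonal, and those of degree $m$ satisfy $\|\cdot\|_{t\OM}=t^{m+n}\|\cdot\|_\OM$. By \eqref{EQ:STAR} and properness, $F^{-1}(\frac12\OM)\subset s\OM$ for some $s\in(0,1)$.

For a polynomial $q$, put $\tilde q(w):=\sum_{F(z)=w}q(z)/J_F(z)$ at the regular values $w$ of $F$. The Cauchy--Schwarz inequality and a change of variables give $\|\tilde q\|_B^2\leq(\deg F)\|q\|^2_{F^{-1}(B)}$ for open $B\subset\OM$. Being square integrable, $\tilde q$ extends holomorphically to $\OM$. Let $g$ be a homogeneous polynomial, and expand $u:=J_F\cdot(g\circ F)\in L^2(\OM)$ in homogeneous polynomials, $u=\sum u_m$. Then
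\[
|\langle q,u\rangle_\OM|=|\langle\tilde q,g\rangle_\OM|
=4^{\deg g+n}\,|\langle\tilde q,g\rangle_{\frac12\OM}|\leq C_g\|q\|_{s\OM},
\]
with $C_g$ independent of $q$. The choice $q=u_m$ gives $\|u_m\|_\OM\leq C_gs^{m+n}$. So $\sum u_m$ converges in $L^2(t\OM)$ for all $t<1/s$, and $u$ extends holomorphically to $s^{-1}\OM\supset\cOM$.

In particular, for each component $F_j$, all the functions $J_F\cdot(F_j)^m$, $m\geq0$, extend to $s^{-1}\OM$. Thus $F_j$ is meromorphic there. If a germ of $F_j$ is written in lowest terms, every power of its denominator divides the germ of $J_F$. The denominator is therefore a unit.
\end{proof}

We use the same letter for the extension, which maps $\bdy\OM$ into $\bdy\OM$. Recall that the \emph{Levi determinant}
\[
\Lambda_r:=\det\begin{bmatrix}0&r_{z_i}\\ r_{\bar z_j}&r_{z_i\bar z_j}\end{bmatrix}
\]
is non-zero at every strongly pseudoconvex point of $\bdy\OM$.

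\begin{lemma}\label{LEM:JAC}
Let $F:\OM\to\OM$ be proper and holomorphic, and let $K\subset\bdy\OM$ be a compact set of strongly pseudoconvex points. There is a constant $C>1$ such that $C^{-k}\leq|J_{F^k}|\leq C^k$ on $K$ for all $k\geq1$.
\end{lemma}

\begin{proof}
The upper bound follows from the chain rule, since $J_F$ is bounded on $\bdy\OM$. The function $r\circ F$ is negative and plurisubharmonic in $\OM$ and vanishes on $\bdy\OM$. Hence $r\circ F=\lambda r$ with $\lambda$ smooth, and $\lambda>0$ on $\bdy\OM$ by Hopf's lemma. Taking the Levi determinant of each side gives
\[
|J_F|^2\,(\Lambda_r\circ F)=\lambda^{n+1}\Lambda_r\qquad\text{on }\bdy\OM.
\]
Let $b:=\min_{\bdy\OM}\lambda^{n+1}>0$. By induction, $|J_{F^k}|^2\,|\Lambda_r\circ F^k|\geq b^k|\Lambda_r|$ on $\bdy\OM$. The lower bound follows, because $|\Lambda_r|$ is bounded on $\bdy\OM$ and bounded away from zero on $K$.
\end{proof}

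\section{Tangent holomorphic vector fields}\label{SEC:VF}

\begin{defn}
A \emph{holomorphic vector field} on an open subset of $\C^n$ is a holomorphic map $X$ from that set to $\C^n$. It is \emph{tangent} to a real hypersurface $M$ if $X(z)$ lies in the real tangent space $T_zM$ at each $z\in M$ where $X$ is defined.
\end{defn}

The following fact goes back to Poincar\'e and is contained in the theory of Tanaka \cite{Tan} and Chern and Moser \cite{CM}. The proof uses the usual reduction to the quadric.

\begin{result}\label{RES:FD}
Let $M\subset\C^n$, $n>1$, be a smooth real hypersurface that is strongly pseudoconvex at $p$. The germs at $p$ of holomorphic vector fields tangent to $M$ form a finite-dimensional real vector space.
\end{result}

\begin{proof}
Choose holomorphic coordinates $(z,w)\in\C^{n-1}\times\C$ centred at $p$ in which $M$ is given by
\[
\im w=\chi(z,x)=|z|^2+O(|z|^3+|z||x|+x^2),\qquad x=\re w.
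\]
It suffices to show that a non-zero tangent germ $X=(f,g)$ has a non-zero Taylor coefficient of order at most $5$. Give $z$ weight $1$ and $w$ weight $2$. Let $\mu$ be the least integer such that $g$ has a term of weight $\mu$ or $f$ has a term of weight $\mu-1$. We show that $\mu\leq5$.

Tangency means that $\im g=2\re(f\cdot\chi_z)+\chi_x\re g$ on $M$, where the dot is the bilinear product. Replace $(z,x)$ by $(\varepsilon z,\varepsilon^2x)$, divide by $\varepsilon^\mu$ and let $\varepsilon\to0$. Writing $f$ and $g$ from now on for their parts of weights $\mu-1$ and $\mu$, we find that
\[
H:=g-2if\cdot\bar z\quad\text{is real on}\quad Q:=\{\im w=|z|^2\}.
\]
Moreover $H\not\equiv0$ on $Q$. Otherwise the tangential operators $\bdy/\bdy\bar z_j-2iz_j\,\bdy/\bdy\bar w$, applied to $H$, would give $f=0$, and then $g=0$.

So there is a unit vector $\xi\in\C^{n-1}$ such that $H$ does not vanish at all the points $(\rho e^{it}\xi,w)\in Q$, where $t\in\R$ and $\rho=\sqrt{\im w}>0$. Let $f_\ell$ and $g_\ell$ be the parts of $f$ and $g$ of degree $\ell$ in $z$. At these points
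\[
H=\sum_{\ell\geq-1}\rho^\ell e^{i\ell t}h_\ell,\qquad
h_\ell:=g_\ell(\xi,w)-(w-\bar w)\,f_{\ell+1}(\xi,w)\cdot\bar\xi .
\]
Each non-zero $h_\ell$ is a homogeneous polynomial in $(w,\bar w)$ of degree $(\mu-\ell)/2$, and has degree at most $1$ in $\bar w$. Since $H$ is real, $(\im w)^\ell h_\ell=\overline{h_{-\ell}}$ for all $\ell\geq0$, where $h_{-\ell}=0$ if $\ell\geq2$. Hence $h_\ell\neq0$ for some $\ell\in\{0,1\}$, and this $h_\ell$ also has degree at most $1$ in $w$. Thus $(\mu-\ell)/2\leq2$, and $\mu\leq5$.
\end{proof}

\section{A proposition on equivariant maps}\label{SEC:EQUI}

Equivariance enters the proof of the theorem only through the next statement.

\begin{prop}\label{PROP:DEG}
Let $F:\OM\to\OM$ be a proper holomorphic map that satisfies the conclusion of Proposition~\ref{PROP:EQUI}, and let $N\geq0$ be the order of vanishing of $J_F$ at $0$. Then:
\begin{enumerate}[$(a)$]
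\item the zero set of $J_F$ in $\OM$ is invariant under the rotations $z\mapsto e^{it}z$;
\item $\deg F\leq(N+1)^n$.
\end{enumerate}
\end{prop}

\begin{proof}
For $(a)$, take Jacobians in \eqref{EQ:EQUI}.

For $(b)$, note that every $\phi_t$ fixes $a:=F(0)$. The finite set $F^{-1}\{a\}$ is therefore invariant under rotations, so it equals $\{0\}$. Thus $\deg F$ is the multiplicity of $F$ at $0$.

We linearize the action at $a$ by H.~Cartan's averaging. The matrices $A_t:=\phi_t'(a)$ form a representation of the circle, so $LA_tL^{-1}=\operatorname{diag}(e^{im_1t},\dots,e^{im_nt})$ for some invertible matrix $L$ and integers $m_j$. The map
\[
\psi(w):=\frac1{2\pi}\int_0^{2\pi}LA_{-t}\bigl(\phi_t(w)-a\bigr)\,dt
\]
satisfies $\psi(a)=0$, $\psi'(a)=L$ and $\psi\circ\phi_t=LA_tL^{-1}\psi$. Put $\Phi:=\psi\circ F$. As $\psi$ is biholomorphic near $a$, the map $\Phi$ has an isolated zero of multiplicity $\deg F$ at $0$, and $J_\Phi$ vanishes to order $N$ there.

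By \eqref{EQ:EQUI}, $\Phi_j(e^{it}z)=e^{im_jt}\Phi_j(z)$, so $\Phi_j$ is a homogeneous polynomial of degree $m_j\geq1$. Hence $J_\Phi$ is homogeneous of degree $N=\sum_j(m_j-1)$, and B\'ezout's theorem gives $\deg F=m_1\cdots m_n\leq(N+1)^n$.
\end{proof}

\section{Proofs of Proposition~\ref{PROP:EQUI} and Theorem~\ref{THM:MAIN}}\label{SEC:PROOF}

Fix a point $p\in\bdy\OM$ farthest from $0$. After a dilation we may assume that $|p|=1$. Then $\OM$ lies in the unit ball and $\bdy\OM$ touches the sphere at $p$, so $p$ is a strongly pseudoconvex point.

\begin{proof}[The proof of Proposition~\ref{PROP:EQUI}]
For a meromorphic vector field $X$ on $\OM$, put $F^*X:=(F')^{-1}(X\circ F)$. Since $F$ is open, $F^*$ is a well-defined injective linear operator on such fields. Let $X_0(z):=iz$, which is tangent to $\bdy\OM$, and let $X_k:=(F^*)^kX_0$. Explicitly,
\[
X_k(z)=(F^k)'(z)^{-1}\bigl(iF^k(z)\bigr).
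\]
By Result~\ref{RES:BELL} and Lemma~\ref{LEM:JAC}, $F^k$ is biholomorphic near $p$, and it maps $\bdy\OM$ into $\bdy\OM$. So each $X_k$ is holomorphic and tangent to $\bdy\OM$ near $p$.

By Result~\ref{RES:FD}, finitely many of the $X_k$ satisfy a non-trivial linear relation near $p$, and hence on $\OM$. Solve it for the term of lowest index and cancel the corresponding power of $F^*$. This gives $X_0=\sum_{k=1}^mc_kX_k$ with constants $c_k$. In other words, $X_0=F^*Y$ for the meromorphic field $Y:=\sum_{k=1}^mc_kX_{k-1}$, so
\begin{equation}\label{EQ:PUSH}
Y(F(z))=F'(z)(iz)
\end{equation}
whenever $F(z)$ is not a pole of $Y$. The right-hand side is bounded on $\OM$ and $F$ is onto, so $Y$ is bounded off its polar set. By Riemann's removable singularity theorem, $Y$ is holomorphic on $\OM$, and \eqref{EQ:PUSH} holds everywhere.

Equation \eqref{EQ:PUSH} says that $t\mapsto F(e^{it}z)$ is the integral curve of $Y$ through $F(z)$. As $F$ is onto, $Y$ is complete, and its flow $(\phi_t)$ has the required properties.
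\end{proof}

\begin{proof}[The proof of Theorem~\ref{THM:MAIN}]
The strongly pseudoconvex points form an open, rotation-invariant subset of $\bdy\OM$. Choose a rotation-invariant open neighbourhood $U$ of $p$ in $\bdy\OM$ whose closure lies in this subset. By Lemma~\ref{LEM:JAC}, there is a $C>1$ such that
\begin{equation}\label{EQ:JK}
C^{-k}\leq|J_{F^k}|\leq C^k\quad\text{on }U,\qquad k\geq1.
\end{equation}
Let $P_k$ be the lowest non-zero homogeneous term in the Taylor series of $J_{F^k}$ at $0$, and let $N_k$ be its degree. Propositions~\ref{PROP:EQUI} and~\ref{PROP:DEG} apply to each of the proper maps $F^k$.

\medskip
\noindent{\bf Step 1.} \emph{The polynomial $P_k$ also satisfies $C^{-k}\leq|P_k|\leq C^k$ on $U$.}

By continuity, it suffices to consider the dense set of points $z\in U$ with $P_k(z)\neq0$. The function
\[
q(\zeta):=\zeta^{-N_k}J_{F^k}(\zeta z)
\]
is holomorphic near $\overline\disk$, and $q(0)=P_k(z)\neq0$. By \eqref{EQ:STAR} and Proposition~\ref{PROP:DEG}$(a)$, its zero set in $\disk$ is rotation invariant. This set is discrete and omits $0$, so it is empty. On $\bdy\disk$ we have $C^{-k}\leq|q|\leq C^k$ by \eqref{EQ:JK}. The maximum principle, applied to $q$ and to $1/q$, gives the same bounds for $|q(0)|$.

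\medskip
\noindent{\bf Step 2.} \emph{The degrees $N_k$ grow at most linearly.}

The cone $\{tz:t>0,\ z\in U\}$ is open, by the remark following \eqref{EQ:STAR}. Since $n>1$, we can fix a vector $v\neq0$, orthogonal to $p$ for the Hermitian product, such that the disc $\{p+\zeta v:|\zeta|\leq1\}$ lies in this cone. Write a point of the disc as $p+\zeta v=tz$ with $t>0$ and $z\in U$. Then $t\geq|p+\zeta v|$, because $|z|\leq1$. Homogeneity and Step~1 give
\[
|P_k(p+\zeta v)|\geq C^{-k}\bigl(1+|\zeta|^2|v|^2\bigr)^{N_k/2}\qquad(|\zeta|\leq1).
\]
In particular $P_k$ has no zero on the disc, so the minimum modulus principle yields
\[
C^k\geq|P_k(p)|\geq\min_{|\zeta|=1}|P_k(p+\zeta v)|\geq C^{-k}\bigl(1+|v|^2\bigr)^{N_k/2}.
\]
Thus $N_k\leq Bk$, where $B:=4\log C/\log(1+|v|^2)$ is independent of $k$.

\medskip
\noindent{\bf Step 3.} \emph{The degree of $F$ is one.}

By Proposition~\ref{PROP:DEG}$(b)$ and Step~2,
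\[
(\deg F)^k=\deg F^k\leq(Bk+1)^n\qquad\text{for all }k\geq1.
\]
This forces $\deg F=1$, so $F$ is an automorphism.
\end{proof}

\end{document}
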